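# Mesoscopic phenomena in interacting Bose systems: Optimal bounds on population oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A geometric flux makes the level populations of a gas in a toroidal trap oscillate. We determine how large these populations can be when the interactions are arbitrary. For large $N$ the answer depends only on $x=N\hbar\Omega/k_BT$, where $\hbar\Omega$ is the azimuthal energy scale. For $x\le 1/8$ the largest possible fraction of atoms in one level is $\sqrt{3x}/2\pi$, and a cloud with a parabolic profile attains it. For uniform axisymmetric gases we find the optimum at every $x$. For $x\ge14$, no other gas exceeds that value by more than $5e^{-x}$.

*Introduction:* This Letter asks how large the flux-driven population oscillations of a ring-shaped gas can be once its atoms interact. Lyanda-Geller and Goldbart [1] showed that a geometric flux $\Phi$ moves atoms among the angular-momentum levels of a toroidal trap. They treated ideal bosons with adiabatic spins, in an axisymmetric trap and in the grand canonical ensemble, and they expected interactions to act only perturbatively. Here the particle number is fixed, and the interactions, trap and spin texture are arbitrary.

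The closest rigorous results descend from Hohenberg's inequality [2]. Roepstorff [3] bounded the condensate of homogeneous systems. Fischer [4] treated traps, with a bound that involves the unknown condensate wave function. Other bounds depend on the potential [5] or on a hard-core lattice constraint [6]. To our knowledge, none of the thermal bounds has been shown to be optimal.

Weakly repulsive gases are described approximately by the theory of phase-fluctuating condensates [7]. The optimal values below are values taken by that theory. The new results are that no quantum gas can exceed them, and that the best density profile can be identified. We use the imaginary gauge transformations of McBryan and Spencer and of Koma and Tasaki [8]. We let the transformation follow the fluctuating density, so that no knowledge of the density is needed.

*Model system:* Consider $N$ identical bosons (or fermions) with azimuthal angles $\theta_i$ on a ring of radius $R$, and

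$$H=\hbar\Omega\sum_i(p_i-\Phi)^2+V,\qquad p_i=-i\partial_i,\quad \hbar\Omega=\frac{\hbar^2}{2mR^2}.\tag{1}$$

The operator $V$ is permutation symmetric and commutes with all functions of the angles. It may contain transverse kinetic energy, traps, disorder, hard cores and many-body forces of either sign. It may also contain the Zeeman coupling to a textured field, adiabatic or not.

We assume that $H$ is defined by a semibounded form whose domain is stable under multiplication by symmetric Lipschitz functions of the angles, and that $\rho=e^{-H/k_BT}/Z$ exists. For any such real function $F$,

$$\mathrm{Re}\,\langle e^{F}\psi,He^{-F}\psi\rangle\ \ge\ \Big\langle\psi,\Big(H-\hbar\Omega\sum_i(\partial_iF)^2\Big)\psi\Big\rangle .\tag{2}$$

For Eq. (1) this is an equality. It also holds with arbitrary vector potentials, and in a thick torus that stays at distance at least $R$ from the axis. The upper bounds in (i) and (iii) below use only Eq. (2), so they cover these cases too.

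Let $\Pi$ project one particle onto $e^{i\ell\theta}$. The population of level $\ell$, summed over transverse and spin states, is $N_\ell=N\langle\Pi_1\rangle$. Set

$$\tilde\Omega=\hbar\Omega/k_BT,\qquad x=N\tilde\Omega,\qquad\gamma=\pi^2/x .$$

Define $f(x)$ as the supremum of $\limsup N_\ell/N$ over all sequences of systems, fluxes and levels with $N\to\infty$ and $N\tilde\Omega\to x$. Define $f_u(x)$ in the same way for sequences that are *axisymmetric* ($V$ commutes with $P=\sum_i p_i$) and *uniform* ($\langle|N^{-1}\sum_ie^{ik\theta_i}|^2\rangle\to0$ for each integer $k\ne0$). We prove three statements.

(i) There are absolute constants $C$ and $N_*$ such that every system with $N\ge N_*$ and $x\le1/8$ obeys, for all $\ell$ and $\Phi$,

$$\frac{N_\ell}{N}\le\big(1+CN^{-1/15}\big)\frac{\sqrt{3x}}{2\pi}.\tag{3}$$

Moreover, $f(x)=\sqrt{3x}/2\pi$ in this range.

(ii) For every $x>0$,

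$$f_u(x)=\frac{2x}{\pi^2}\;\frac{\sum_{W\in\mathbb Z}e^{-\gamma W^2}/(1-4W^2)}{\sum_{W\in\mathbb Z}e^{-\gamma W^2}} .\tag{4}$$

(iii) For $x\ge14$, $\ f_u(x)\le f(x)\le f_u(x)+5e^{-x}$.

We derive the upper bounds first, and then construct gases that attain them.

*Reduction to a density profile:* Let $F_0$ and $F_1$ be real symmetric Lipschitz functions. Let $D$ be a bounded symmetric function with $N^{-1}\sum_i(\partial_iF_s)^2\le D$ for $s=0,1$. Then, in trace norm,

$$\big\|e^{F_1}\rho\,e^{-F_0}\big\|_1\le\big\langle e^{F_1-F_0+xD}\big\rangle .\tag{5}$$

To see this, put $\beta=1/k_BT$, $F_t=(1-t)F_0+tF_1$ and $U=F_1-F_0+xD$. Following Davies [9], consider $\psi_t=e^{F_t}e^{-t\beta H}e^{-F_0}\psi$. By Eq. (2) and convexity,

$$\tfrac12\,\partial_t\|\psi_t\|^2\le-\langle\psi_t,(\beta H-U)\psi_t\rangle .$$

The same computation applies to $k$ antisymmetrized copies of the whole system. Hence the product of the $k$ largest singular values of $e^{F_1}e^{-\beta H}e^{-F_0}$ is at most $e^{-\lambda_1-\dots-\lambda_k}$, where $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of $\beta H-U$. Such product inequalities imply the corresponding inequality for sums [10]. The trace norm is therefore at most $\mathrm{Tr}\,e^{-\beta H+U}$, and the Golden–Thompson inequality gives Eq. (5).

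Now put $\eta=N^{-1/15}$, and suppose that $\eta$ is small and $\eta^3\sqrt x\le1$. We show, with absolute implied constants, that

$$\frac{N_\ell}{N}\le(1+O(\eta))\sup_nB[n],\qquad B[n]=\frac1{2\pi}\iint\sqrt{n(\theta)n(\theta')}\;e^{-\tau}\,d\theta\,d\theta'.\tag{6}$$

The supremum is over probability densities on the ring. The exponent is the parallel "resistance" of the two arcs joining $\theta$ to $\theta'$:

$$\tau=\frac{t_1t_2}{t_1+t_2},\qquad t_s=\int_{\text{arc }s}\frac{d\theta}{4\tilde x\,(n+\epsilon)}.\tag{7}$$

Here $\tilde x=x(1+\eta)/(1-\eta)$, and $\epsilon>0$ satisfies $\epsilon\sqrt x\le2\eta^2$.

Divide the ring into equal cells of length $h\in[\tfrac12\eta^3\sqrt x,\ \eta^3\sqrt x]$. Let $\chi_k$ be the indicator of cell $k$ convolved with the periodization of $e^{-|\theta|/h}/2h$. Then

$$\chi_k>0,\qquad\sum_k\chi_k=1,\qquad\int\chi_k=h,\qquad|\chi_k'|\le\chi_k/h .$$

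Define $m_k=N^{-1}\sum_i\chi_k(\theta_i)$, so that $\sum_km_k=1$. We resolve the identity using the weights

$$w_z=\prod_k\tfrac12\Lambda e^{-\Lambda|z_k-m_k|},\qquad\int w_z\,dz=1,\qquad\Lambda=2\eta^{-11}.$$

This gives

$$\frac{N_\ell}N=\sum_{a,b}\int dz\ \mathrm{Tr}\big[(\chi_a\Pi\chi_b)_1\,w_z\,\rho\big].\tag{8}$$

Each term receives its own gauge function. With $\mu=\eta^5$ and $x'=(1+\eta)x$, set

$$r_k=\frac{h^2}{4x'(m_k+\mu)},\qquad\tilde r_k=\frac{h^2}{4x'(\max(z_k,0)+\mu)} .$$

Both are at most $\eta/4$. For $a\ne b$, the left endpoints of cells $a$ and $b$ cut the ring into two arcs. Let $\tilde t_s$ be the sum of $\tilde r_k$ over arc $s$, and put

$$\tilde\tau=\frac{\tilde t_1\tilde t_2}{\tilde t_1+\tilde t_2},\qquad\sigma_s=\frac{\tilde\tau}{\tilde t_s},\qquad\sigma_1+\sigma_2=1 .$$

Choose slopes $c_k=2\sigma_1\tilde r_k/h$ on the arc from $a$ to $b$, and $c_k=-2\sigma_2\tilde r_k/h$ on the other. They sum to zero, so $g'=\sum_kc_k\chi_k$ defines a periodic function $g$. It satisfies $h|g'|\le\eta/2$ and rises by $2\tilde\tau+O(\eta)$ from cell $a$ to cell $b$. For $a=b$ take $g=0$ and $\tilde\tau=0$.

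With $\Gamma=\sum_ig(\theta_i)$, the trace in Eq. (8) equals $\mathrm{Tr}[XY]$, where

$$X=m_a^{-1/2}\,(\chi_ae^{g}\Pi e^{-g}\chi_b)_1\,m_b^{-1/2},\qquad Y=m_b^{1/2}w_z\,e^{\Gamma}\rho\,e^{-\Gamma}m_a^{1/2}.$$

For symmetric or antisymmetric $\Psi$ we have $\|\chi_b(\theta_1)^{1/2}m_b^{-1/2}\Psi\|=\|\Psi\|$. Between such states, therefore,

$$\|X\|\le\frac1{2\pi}\Big(\int\chi_ae^{2g}\int\chi_be^{-2g}\Big)^{1/2}=\frac h{2\pi}\,e^{-2\tilde\tau+O(\eta)} .$$

We bound $Y$ by Eq. (5), taking $F_1=\Gamma+\ln w_z+\frac12\ln m_b$ and $F_0=\Gamma-\frac12\ln m_a$. The gradients obey

$$\frac1N\sum_ig'(\theta_i)^2\le\sum_km_kc_k^2,\qquad\sum_i(\partial_i\ln w_z)^2\le\frac{\Lambda^2}{Nh^2},\qquad\sum_i(\partial_i\ln m_k)^2\le\frac1{h^2}.$$

Using $(A+A')^2\le(1+\eta)A^2+(1+1/\eta)A'^2$, we may take

$$xD=x'\sum_km_kc_k^2+O(\eta^{-29}N^{-2}+\eta^{-7}N^{-1}).$$

The error is $O(\eta)$. Thus

$$|\mathrm{Tr}[XY]|\le(1+O(\eta))\frac h{2\pi}\big\langle\sqrt{m_am_b}\;w_z\,e^{E}\big\rangle,\qquad E=-2\tilde\tau+x'\sum_km_kc_k^2.\tag{9}$$

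It remains to integrate over $z$ at fixed $m$, for $a\ne b$. Put

$$\zeta_k=(\tilde r_k/r_k-1)^2,\qquad t_s=(1-\eta)\sum_{k\in\text{arc }s}r_k,\qquad y_s=\sum_{k\in\text{arc }s}r_k(\zeta_k-\eta).$$

Since $\tilde\tau=\sum_s\sigma_s^2\tilde t_s$ and $\sigma_1+\sigma_2=1$,

$$E\le-\sum_s\sigma_s^2\sum_{k\in\text{arc }s}r_k(1-\zeta_k)\le-\frac{t_1t_2}{t_1+t_2}+(y_1)_++(y_2)_+ .$$

The quantity $|\tilde r_k/r_k-1|$ is at most $|z_k-m_k|/\mu$ and also at most $1/\mu$, so $\zeta_k\le|z_k-m_k|/\mu^2$. Under $w_z\,dz$ the $z_k$ are independent, and the mean of $e^{r_k\zeta_k/\eta}$ is at most $(1-r_k/2)^{-1}\le e^{r_k}$. Hence $e^{y_s/\eta}$ has mean at most $1$. By Jensen's inequality, $e^{(y_s)_+}$ has mean at most $2^\eta$. As $y_1$ and $y_2$ are independent,

$$\int w_z\,e^E\,dz\le4^\eta\,e^{-t_1t_2/(t_1+t_2)} .$$

Finally, let $n=m_k/h$ on cell $k$, and $\epsilon=\mu/h$. Then the $t_s$ agree with Eq. (7), and moving the endpoints within their cells changes $\tau$ by $O(\eta)$. Summing Eq. (9) over $a$ and $b$ proves Eq. (6).

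*Optimal profile at small $x$:* We use Sz.-Nagy's sharp inequality on the line [11], $\int u^4\le3^{-1/2}\|u'\|_2\|u\|_2^3$. It implies $\|u\|_4^2\le\frac{\sqrt3}4(\|u'\|_2^2+\|u\|_2^2)$. Since $(1-\partial^2)^{-1}$ has kernel $\frac12e^{-|t-t'|}$, duality gives

$$\iint w(t)\,e^{-|t-t'|}\,w(t')\,dt\,dt'\le\tfrac{\sqrt3}2\,\|w\|_{4/3}^2 ,\tag{10}$$

with equality for $w=\mathrm{sech}^3t$.

In $B[n]$, change variables to $dt=d\theta/4\tilde x(n+\epsilon)$, so that $t$ runs over a circle of some length $L$. The kernel becomes $k=e^{-d+d^2/L}$, where $d\le L/2$ is the distance on that circle. Define

$$v=\sqrt{4\tilde x\,n(n+\epsilon)},\qquad\epsilon_1=\sqrt{4\tilde x}\,\epsilon=O(\eta^2).$$

Then $\int v^2dt=1$ and $\sqrt{4\tilde x}\,(n+\epsilon)\le v+\epsilon_1$. It follows that

$$\sqrt n\,d\theta\le(4\tilde x)^{1/4}\big(v^{3/2}+\epsilon_1^{1/2}v\big)\,dt .$$

Because $k\le e^{-d/2}$, Young's convolution inequality bounds the terms containing $\epsilon_1$, and

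$$B[n]\le\frac{\sqrt{\tilde x}}{\pi}\,\big(Q+O(\eta)\big),\qquad Q=\langle v^{3/2},k\,v^{3/2}\rangle .\tag{11}$$

The kernel $k$ exceeds the kernel of Eq. (10), because a closed ring offers a second path for coherence. Keeping that path open uses up atoms, however, and we now show that the loss outweighs the gain.

Let $c$ be the mean of $v$. For $x\le1/8$ and small $\eta$, the condition $\int d\theta=2\pi$ gives

$$L(c+\epsilon_1)\ge\pi/\sqrt{\tilde x}\ge8.5 .\tag{12}$$

Together with $c\le L^{-1/2}$, this yields $L\ge64$ for small $\eta$. By convexity of the exponential,

$$k\le(1-d/L)\,e^{-d}+k_1,\qquad k_1=(2d/L)\,e^{-d/2}.$$

Direct integration gives $\|k_1\|_2\le4/L$ and $\|k\|_1\le2+16/L\le9/4$. If the circle is cut at a random point, a given shorter arc survives with probability $1-d/L$. Averaging Eq. (10) over the cut, and applying Young's inequality to $k_1$, we obtain for $w\ge0$

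$$\langle w,kw\rangle\le\big(\tfrac{\sqrt3}2+4/L\big)\|w\|_{4/3}^2 .$$

Apply this to $w=(v-c)_+^{3/2}$, which satisfies

$$\|w\|_{4/3}^2\le1-c^2L,\qquad0\le v^{3/2}-w\le\tfrac32c\sqrt v .$$

Since $\langle\sqrt v,kv^{3/2}\rangle\le\|k\|_1$, we find

$$Q\le\langle w,kw\rangle+3c\|k\|_1\le\tfrac{\sqrt3}2(1-c^2L)+\frac4L+\frac{27}4c .$$

Equation (12) gives $c^2L\ge8.5(c-\epsilon_1)$ and $1/L\le(c+\epsilon_1)/8.5$. The resulting coefficient of $c$ is at most $-7.36+0.48+6.75<0$. Hence $Q\le\sqrt3/2+O(\eta^2)$, and Eqs. (6) and (11) prove Eq. (3).

*Optimal profile at large $x$:* Fix $x\ge14$, so that $\gamma\le0.705$. Consider an arc of length $2\pi t$ that carries mass $M=\int_{\rm arc}n$. Let $g$ be the periodic tent function with slope $\pi(1-t)/x$ on the arc and $-\pi t/x$ elsewhere. Its rise along the arc is $\delta g=2\gamma t(1-t)$, and

$$x\int ng'^2=\gamma t(1-t)+\xi,\qquad\xi=\gamma(1-2t)(M-t).\tag{13}$$

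By the Cauchy–Schwarz inequality, $\tilde x\int(n+\epsilon)g'^2\ge(\delta g)^2/4\tau\ge\delta g-\tau$. Write $u=\sqrt{2\pi n}$ and $b=e^{-\gamma t(1-t)}$, and use the normalized measure on the ring. Then

$$B[n]\le(1+O(\eta))\iint u(\theta)u(\theta')\,b\,e^{\xi}.$$

Let $\bar u$ be the mean of $u$, and put $\delta^2=1-\bar u^2$. We have $|M-t|\le\frac12\|u-1\|_2\|u+1\|_2=\delta$. Thus $|\xi|\le\gamma\delta|1-2t|\le1$, and $e^\xi\le1+\xi+\xi^2$. We bound the three terms in turn.

The mean $b_0=\int_0^1b\,dt$ is at least $1-\gamma/6$, and the other Fourier coefficients of $b$ have modulus at most $\gamma/6$. The first term is therefore at most $b_0(1-\delta^2)+\gamma\delta^2/6$.

At fixed $t$, the rotational average of $\xi$ vanishes. The second term is therefore at most $\|u\otimes u-\bar u^2\|_2\|\xi\|_2\le\sqrt{2/3}\,\gamma\delta^2$. The third is at most $\gamma^2\delta^2/3$, by Young's inequality.

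The sum is at most

$$b_0-\delta^2\big(1-\gamma/3-\sqrt{2/3}\,\gamma-\gamma^2/3\big)\le b_0 .$$

Hence

$$f(x)\le\int_0^1e^{-\gamma t(1-t)}\,dt\qquad(x\ge14).\tag{14}$$

*Uniform rings:* Let $S=P/N-\Phi$ and $\mathcal T=e^{iyp_1}$, with $y=2\pi t\in(0,2\pi)$. For an axisymmetric system, $\beta H=xS^2+H_{\rm int}$. Here $H_{\rm int}$ commutes with $P$ and with the boost $e^{i\sum_i\theta_i}$, as in Bloch's treatment of the ring [12]. The boost sends $S\to S+1$ and $\mathcal T\to e^{iy}\mathcal T$.

Put $\vartheta(s)=\sum_je^{-x(s+j)^2}$. Insert $1=\sum_je^{-x(S-j)^2}/\vartheta(S)$ into $\mathrm{Tr}[\mathcal T\rho]$, and boost the $j$th term $j$ times. This gives the exact identity

$$\langle\mathcal T\rangle=\langle\mathcal T\,\kappa(S)\rangle,\qquad\kappa(s)=\frac1{\vartheta(s)}\sum_je^{ijy-x(s+j)^2}.\tag{15}$$

In terms of Jacobi functions of nome $e^{-x}$, $\kappa(s)=\vartheta_3(y/2+ixs)/\vartheta_3(ixs)$. We use the addition formula [13]

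$$\vartheta_3(u+v)\vartheta_3(u-v)\vartheta_3(0)^2=\vartheta_3(u)^2\vartheta_3(v)^2+\vartheta_1(u)^2\vartheta_1(v)^2 .$$

For real $u$ and imaginary $v$ the last term is nonpositive, so $|\kappa(s)|\le\kappa(0)$. We claim that, for uniform sequences,

$$\limsup|\langle\mathcal T\rangle|\le\mathcal C(t)\equiv\kappa(0)\,e^{-\gamma t(1-t)} .\tag{16}$$

The function $e^{iys}\kappa(s)$ is continuous and periodic. At an arbitrarily small cost, we may therefore replace $\kappa$ by a fixed finite sum $\tilde\kappa$ of exponentials $e^{-i\alpha s}$. By axisymmetry we may also insert a factor $\chi(\theta_1)$ in front of $\mathcal T$, where $\chi\ge0$ is smooth, has mean one and is supported near $0$.

Let $g$ be a slight smoothing of the tent function for the arc $(0,y)$, and let $\Gamma=\sum_ig(\theta_i)$. Define

$$\Delta=\max_\varphi\Big|N^{-1}\sum_i\varphi(\theta_i)-\bar\varphi\Big|,\qquad\varphi\in\{\chi,\ \chi(\cdot-y),\ g',\ g'^2\},$$

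where the bar denotes the mean over the ring. The function $\Delta$ is bounded, has derivatives $O(1/N)$, and tends to zero in probability. For fixed $K\ge1$, we have $\langle\chi\mathcal T\tilde\kappa(S)\rangle=\mathrm{Tr}[XY]$, where now

$$X=e^{-K\Delta}\,(e^\Gamma\chi\mathcal Te^{-\Gamma})\,(e^\Gamma\tilde\kappa(S)e^{-\Gamma})\,e^{-K\Delta},\qquad Y=e^{K\Delta+\Gamma}\rho\,e^{K\Delta-\Gamma}.$$

Equation (5) gives $\limsup\|Y\|_1\le\exp\big(x\,\overline{g'^2}\big)$.

Up to a phase, $e^{-i\alpha S}$ rotates all particles by $\alpha/N$. This changes $\Gamma$ by at most $|\alpha|\Delta+O(1/N)$, and $\Delta$ by $O(1/N)$. Since $\Delta e^{-K\Delta}\le1/K$, we have in operator norm

$$e^\Gamma\tilde\kappa(S)e^{-\Gamma}e^{-K\Delta}=e^{-K\Delta}\tilde\kappa(S)+O(1/K+K/N).$$

Moreover,

$$e^\Gamma\chi\mathcal Te^{-\Gamma}=e^{g(\theta_1)-g(\theta_1+y)}\,\chi(\theta_1)^{1/2}\,\mathcal T\,\chi(\theta_1-y)^{1/2}.$$

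On physical states, each square root multiplied by $e^{-K\Delta}$ has norm at most one, because $(1+\Delta)e^{-2K\Delta}\le1$. Therefore

$$\|X\|\le\sup|\tilde\kappa|\,\sup_{\theta\in\mathrm{supp}\,\chi}e^{g(\theta)-g(\theta+y)}+O(1/K+K/N).$$

Let $N\to\infty$ and then $K\to\infty$. Next shrink the support of $\chi$, and remove the approximations of $g$ and $\kappa$. By Eq. (13) with $M=t$, the exponents add up to $-2\gamma t(1-t)+\gamma t(1-t)$. This proves Eq. (16).

Poisson summation gives

$$\mathcal C(t)=\frac{\sum_We^{-\gamma[t(W+1)^2+(1-t)W^2]}}{\sum_We^{-\gamma W^2}} .\tag{17}$$

Since $N_\ell/N=\int_0^1e^{-i\ell y}\langle\mathcal T\rangle\,dt$, Fatou's lemma gives $f_u\le\int_0^1\mathcal C\,dt$. Termwise integration turns this integral into the right side of Eq. (4).

For $x\ge14$ we also have $\kappa(0)\ge1-2\sum_{j\ne0}e^{-xj^2}\ge1-5e^{-x}$. Statement (iii) therefore follows from Eq. (14) once equality in (ii) is established.

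*Gases that attain the bounds:* Take spinless bosons on a thin ring at $\Phi=0$. For the moment, use the grand canonical state with chemical potential $-\hbar\Omega$. Fix a continuous profile $n$ and grid points $\alpha_k$ with spacing $h$. With $\varrho=\tilde\Omega\sum_i\delta_{\theta_i}$, choose

$$\frac V{k_BT}=G(\varrho)=\lambda\sum_k\Big(\int\varphi_k\,d\varrho-x\,n(\alpha_k)\Big)^2,\tag{18}$$

where $\varphi_k\ge0$ is a smooth approximate delta function at $\alpha_k$. This is an external potential plus a repulsive pair potential.

First let $\tilde\Omega\to0$ at fixed $G$. This is a classical-field limit of the kind established in Refs. [14], and here it has a short derivation. In the Feynman–Kac formula, the free gas of closed paths acquires the weight $\exp(-\int_0^1G(\varrho_t)\,dt)$. For $\langle N_0\rangle$ there is also one open path, with both ends integrated.

In both cases the moments of the mass $\tilde\Omega N$ are bounded. Each particle also obeys $\langle\cos(\theta_t-\theta_0)\rangle\ge e^{-\tilde\Omega}$. For the open path this is the Brownian estimate. For a cycle of $j$ particles, the average equals $\sum_\ell e^{-j\tilde\Omega\ell^2-t\tilde\Omega(2\ell+1)}/\sum_\ell e^{-j\tilde\Omega\ell^2}$, and Jensen's inequality applies. At bounded mass, $|G(\varrho_t)-G(\varrho_0)|$ is at most a constant times $\tilde\Omega$ times the sum of the displacements. Since $G\ge0$, the weight may be replaced by $e^{-G(\varrho_0)}$ with vanishing error.

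The free state is a Gaussian mixture of coherent states with amplitude $u/\sqrt{\tilde\Omega}$. The mode variances of $u$ are $\tilde\Omega/(e^{\tilde\Omega(\ell^2+1)}-1)$, and they tend to $1/(\ell^2+1)$ from below. Given $u$, the positions form a Poisson process, so $\varrho\to|u|^2d\theta$. The operator $N_0$ changes $\varrho$ by only one atom, of mass $\tilde\Omega$. Hence

$$\tilde\Omega\langle N_0\rangle\to\frac1{2\pi}\,\mathbb E\,\Big|\int u\Big|^2,\qquad\text{with weight }\ e^{-\int(|u'|^2+|u|^2)-G(|u|^2)},$$

and the law of $\varrho$ converges to that of $|u|^2d\theta$.

Next let $\varphi_k\to\delta_{\alpha_k}$, and then $\lambda\to\infty$. This pins $|u(\alpha_k)|^2=x\,n(\alpha_k)$. The phases at the grid points form an XY chain with couplings

$$J_k=2x\sqrt{n(\alpha_k)n(\alpha_{k+1})}/\sinh h .$$

Between the grid points are Gaussian bridges of variance $O(h)$. Finally let $h\to0$, so that $|u|^2\to xn$. We use two profiles.

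For (i), take the parabola

$$n(\theta)=\frac3{4\theta_*}\Big(1-\frac{\theta^2}{\theta_*^2}\Big)_+,\qquad\theta_*=\sqrt{3x}<\pi.\tag{19}$$

The chain is then open, and the phase correlation is the product of the Bessel ratios $I_1(J_k)/I_0(J_k)=1-1/2J_k+O(J_k^{-2})$. This tends to $e^{-|t-t'|}$, where $dt=d\theta/4xn$. For Eq. (19), $\theta=\theta_*\tanh t$ and $n\propto\mathrm{sech}^2t$. This is the equality case of Eq. (10), so $\tilde\Omega\langle N_0\rangle/x\to\sqrt{3x}/2\pi$.

For (ii), take $n=1/2\pi$. The chain is closed, and by the local central limit theorem its phase tends to a Brownian loop on the circle. The correlation of that loop is exactly Eq. (17), so $\tilde\Omega\langle N_0\rangle/x\to\int_0^1\mathcal C\,dt$.

In either example we can make $V$ axisymmetric by replacing $e^{-G}$ with its average over rotations. The Feynman–Kac estimate is unaffected, and so is the limiting law of every rotation-invariant quantity.

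It remains to fix $N$. Along a diagonal sequence of the above limits, $\tilde\Omega N\to x$ in mean. In the uniform case, the nonzero Fourier modes of $\varrho$ also tend to zero in probability. The grand canonical state is a mixture of canonical ones. Discard those in which $|\tilde\Omega N-x|$, or in the uniform case the mean modulation, is not small. By Markov's inequality they carry a vanishing weight and a vanishing share of $\tilde\Omega\langle N_0\rangle$. At least one remaining canonical state has $N_0/N$ no smaller than the limiting value minus $o(1)$. This completes the proof of (i)–(iii).

*Physical consequences for flux oscillations:* Gauge invariance gives $N_\ell(\Phi+1)=N_{\ell-1}(\Phi)$. As the flux is swept, the population of a given level therefore ranges between zero and its peak. Thus $Nf(x)$ is, to leading order, the largest population swing that any gas can show.

We can compare this with the ideal gas of Ref. [1]. At $\Phi=0$ and without axial excitation, its populations reduce for small $\tilde\Omega$ to $N_0/N=\tanh z/z$, where $x=\pi^2\coth z/z$. For a uniform condensate, Hohenberg's inequality $N_\ell+\frac12\ge N_0/2x\ell^2$ gives $N_0/N\le(1+\pi^2/6x)^{-1}$ at large $N$. The leading behaviors of $N_0/N$ are as follows.

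| | $x\ll1$ | $x\gg1$ |
|---|---|---|
| Ideal gas [1] | $x/\pi^2$ | $1-\pi^2/3x$ |
| Hohenberg bound, uniform gas | $6x/\pi^2$ | $1-\pi^2/6x$ |
| Optimum, uniform gas | $2x/\pi^2$ | $1-\pi^2/6x$ |
| Optimum, any gas | $\sqrt{3x}/2\pi$ | $1-\pi^2/6x$ |

For uniform gases, Eq. (4) improves Hohenberg's bound by a factor of three at small $x$. It also shows that the factor of two by which weak repulsion enhances coherence [7] is the most that any interaction can supply.

Without uniformity, the optimum has a different power of $x$. An axisymmetric interaction that gathers the atoms into the droplet (19) enhances the oscillation by a factor that diverges as $x\to0$. At any fixed accuracy, the potential (18) has a total energy of order $k_BT$. An interaction energy per atom far below $k_BT$ therefore does not ensure that the populations change only perturbatively.

*Experimental issues and concluding remarks:* Because Eq. (3) is uniform as $x\to0$, it also applies to simply connected traps. Regard any bounded container as part of a ring of very large radius. Then $N_\ell=(\hbar/R)\,dN/dp$, where $dN/dp$ is the distribution of one Cartesian component of momentum. Equation (3) becomes

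$$\frac{dN}{dp}\le\big(1+CN^{-1/15}\big)\,\frac N{2\pi}\sqrt{\frac{3N}{2mk_BT}} .\tag{20}$$

This limits the height of the momentum peak of every equilibrium gas, whatever its trap and interactions. Planck's constant has cancelled. The optimal profile (19) is the Thomas–Fermi profile of a one-dimensional condensate in a harmonic trap, and momentum peaks of elongated condensates can be measured by Bragg spectroscopy [15].

Three limitations remain. For $1/8<x<14$ we have determined the optimum only among uniform axisymmetric gases. The error term $N^{-1/15}$ is crude, so the results are sharp only asymptotically. Finally, the axisymmetric optimizers constructed here use a many-body potential, although a trap and a pair potential suffice to attain (i).
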